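\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{An asymptotically optimal quantum non-demolition photon number resolving detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ atoms in a waveguide with Purcell factor $P$ can count up to
$n$ travelling photons, and return them unchanged, with total error
$(2n/NP)[1+o(1)]$. This holds for every fixed $P$ and for $n=o(\sqrt N)$. The
atoms start in a product state and need no direct interactions, only global
rotations, a coherent probe and homodyne detection. We prove that no entangled
preparation, interaction or feedback can lower the constant. At the coupling
for which an earlier cross-Kerr proposal required about 1600 atoms, 100 atoms
keep the combined probability of miscounting or losing a single photon below
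0.9\%.
\end{abstract}

\maketitle

Optical quantum information processing relies on detectors that resolve photon
number~\cite{KLM}, and a quantum non-demolition (QND) detector would also leave
the photons available for further use. Munro, Nemoto, Beausoleil and
Spiller~\cite{munro} proposed to realize the cross-Kerr measurement of
Ref.~\cite{imoto} with four-level atoms in a waveguide. They estimated that
about 1600 atoms would give 1\% misidentification and about 1\% absorption.
Multimode analyses have since exposed serious obstacles to the cross-Kerr
approach~\cite{shapiro,gea,fan}, and other routes have been explored. A single
atom in a cavity has detected optical photons with 74\% efficiency and 66\%
survival~\cite{reiserer}, and Rydberg interactions have been proposed for
counting stored photons~\cite{fechisin}. Without direct interactions, the
resources are the atom number $N$ and the Purcell factor $P$, the ratio of
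guided to free-space emission. Stationary light then gives a conditional phase
flip with unconditional error of order $1/(P\sqrt N)$~\cite{iakoupov}. The work
closest to ours is that of Malz and Cirac~\cite{malz}, who showed that
collective Raman scattering from a symmetric Dicke state counts photons
non-destructively. Their detector improves with $N$ if that state is supplied,
but their preparation reaches only $N\sim\exp(P)$ at a given error. This leaves
open how small the error can be made at fixed $P$, and whether the optimum is
accessible from unentangled atoms.

In this letter we answer both questions within the standard model of a
waveguide with independent free-space decay. For an input of $n$ photons, let
$1-\epsilon_n$ be the probability that the detector reports $n$ \emph{and}
returns the photons in their input state. We prove that, for fixed $P>0$,
$N\to\infty$ and $1\le n=o(\sqrt N)$,
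\begin{equation}\label{main}
\inf_{\text{detectors}}\ \max_{n'\le n}\epsilon_{n'}=\frac{2n}{NP}\,[1+o(1)].
\end{equation}
The lower bound allows arbitrary control of the atoms. The detector that attains
it uses the same four levels, three guided modes, coherent probe and homodyne
measurement as Ref.~\cite{munro}, with one mirror ending the guide. We take the
Raman counting mechanism from Ref.~\cite{malz}. The new element is an operating
point at which this mechanism no longer needs a Dicke state: the error remains
$O(1/N)$ even after a fixed fraction of the atoms has been dephased. A lossy
optical measurement is then good enough to prepare the detector.

We first describe the measurement in outline. Each atom has stable levels
$\ket1,\ket3$ and excited levels $\ket2,\ket4$. Guided modes $a$, $b$ and $c$
couple to the transitions 1--2, 3--2 and 3--4, respectively. The signal enters
in $a$, with $b$ in vacuum. Each photon scattered from $a$ to $b$ moves one atom
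from $\ket1$ to $\ket3$~\cite{pinotsi,malz}. We take $a$ and $b$ to be two
polarizations of equal frequency, so a wave plate restores the signal
afterwards. An odd number $R$ of the atoms form a \emph{register}, of which $m$
are in $\ket3$. A probe pulse in $c$ gives the homodyne outcome $2zm$ plus
Gaussian noise of unit variance. Rounding yields the wrong $m$ with probability
\begin{equation}\label{delta}
\delta=\mathrm{erfc}(z/\sqrt2)\le e^{-z^2/2}.
\end{equation}
The protocol has three steps. (i) Put every register atom in
$(\ket1+\ket3)/\sqrt2$ and probe, repeating until the result is $m_0=(R-1)/2$.
(ii) Let the signal reflect from the guide. (iii) Probe again, and report the
result minus $m_0$. Step (i) is completed before the signal arrives, so no
signal is discarded.

We now specify the physical model~\cite{caneva,malz}. The guide ends in a
lossless mirror at $x=0$, retardation is negligible, and the three modes have a
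common wave number $k$ across the array. At an antinode, level 2 decays at rate
$\Gamma$ into each of $a$ and $b$, and level 4 at rate $\Gamma_c$ into $c$.
Each atom also decays independently into free space, at rate $\Gamma'$ from
level 2 and $\Gamma_c'$ from level 4. Level 4 decays only to level 3. We write
$P=\Gamma/\Gamma'$ and $P_c=\Gamma_c/\Gamma'_c$. With $f_j=\sin kx_j$, the
output fields are $a_{\rm out}=a_{\rm in}+L_a$ and
$b_{\rm out}=b_{\rm in}+L_b$, where
\begin{equation}\label{L}
L_a=\sqrt\Gamma\sum_j f_j\ket1\bra2_j,\quad
L_b=\sqrt\Gamma\sum_j f_j\ket3\bra2_j .
\end{equation}
At signal detuning $\Delta=D\Gamma'/2$ the effective Hamiltonian ($\hbar=1$) is
\begin{equation}\label{H}
H=-\frac{i\Gamma'}2(1-iD)N_2
-\frac{i\Gamma}2\sum_{jl}\sum_{\mu=1,3}G_{jl}\,
\ket2\bra\mu_j\,\ket\mu\bra2_l .
\end{equation}
Here $N_2$ counts atoms in $\ket2$ and $G_{jl}=-i\sin(kx_<)e^{ikx_>}$, with
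$x_<$ and $x_>$ the smaller and larger of $x_j,x_l$. The probe transition is
described in the same way. The register atoms sit at
$kx=\pi/2+\varphi$ modulo $2\pi$, and we set $\xi=\tan\varphi$. The remaining
$M=N-R$ atoms respond only to the probe. They stay in $\ket3$ and form a
\emph{reflector}~\cite{chang} on the open side of the register.

We analyze the detector in the limit of long pulses of arbitrary fixed shape.
Stretching a pulse by a factor $\tau$ is equivalent to multiplying $H$ by
$\tau$ and every decay operator $L_\mu$, guided or free-space, by $\sqrt\tau$.
Theorem 2.1 of Bouten and Silberfarb~\cite{bouten} covers this limit. For atoms
starting in the stable levels and any state of the fields, the evolution
converges strongly to one in which the photons scatter instantaneously, in order
of arrival, with the operator-valued matrix
\begin{equation}\label{S}
S_{\mu\nu}=\delta_{\mu\nu}+L_\mu(-iH)^{-1}L_\nu^\dagger .
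\end{equation}
The hypotheses of that theorem hold because the atomic space is finite
dimensional, each $L_\mu$ removes one excitation, and $H$ conserves the
excitation number, vanishes on the stable levels and is invertible elsewhere. We
make no single-mode approximation and do not replace the atoms by bosons.

Consider the probe first. It conserves the \emph{configuration}, that is, the
set of atoms in levels 3 and 4. For each configuration Eq.~(\ref{S}) is a matrix
of numbers, so a coherent input of amplitude $\alpha$ gives coherent outputs. Let
$y$ be the diagonal matrix with $y_j=P_c/(1-iD_j)$ for an atom in $\ket3$ at
probe detuning $D_j\Gamma'_c/2$, and $y_j=0$ otherwise. The local fields and the
reflection amplitude are
\begin{equation}\label{probe}
E=(1+Gy)^{-1}f,\qquad r_c=1-2f^{T}yE,
\end{equation}
and atom $j$ radiates the amplitude $-2\alpha y_jE_j/\sqrt{P_c}$ into free
space.

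Place the reflector at $kx=\vartheta$ modulo $2\pi$, with
$\sin^2\vartheta=1/(MP_c)\le1$ and $D_j=-\cot\vartheta$. For reflector atoms
this gives $MG_{jl}y_l=-e^{2i\vartheta}$. When the register is transparent,
Eq.~(\ref{probe}) gives the field $\sin(kx)/(1-e^{2i\vartheta})$ behind the
reflector. Its value $E_r$ at the register therefore satisfies
\begin{equation}
|E_r|^2=\frac{MP_c}{4(1+\xi^2)} .
\end{equation}
We detune the register far from the probe, so that its entry $y_r$ tends to zero
with $|\alpha y_r|$ fixed. Because $G$ is symmetric, the reflected amplitude
shifts by $-2\alpha y_rE_r^2m+O(\alpha y_r^2)$. A homodyne detector of
efficiency $\eta_h$ thus gives $z=2\sqrt{\eta_h}\,|\alpha y_r||E_r|^2$, while
each register atom in $\ket3$ scatters on average
$s=4|\alpha y_rE_r|^2/P_c=z^2/(\eta_hP_c|E_r|^2)$ photons.

The guided output and the light scattered by the reflector depend on the
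configuration only through $m$. The coherence between two configurations of
equal $m$ is reduced only by register scattering, by a factor $e^{-s/2}$ for
each atom on which they differ. This is the effect of independent phase flips,
each with probability
\begin{equation}\label{p}
p=\frac{1-e^{-s/2}}2\le\frac s4=\frac{z^2(1+\xi^2)}{\eta_hMP_c^2}.
\end{equation}

In step (i) the prior distribution $\pi_m$ is binomial and is largest at $m_0$.
Summed over all integers $m\ne m_0$, the conditional probabilities of reading
$m_0$ equal $\delta$. A wrong acceptance therefore has probability at most
$\pi_{m_0}\delta$, and a correct one has probability $\pi_{m_0}(1-\delta)$.
After $O(\sqrt R)$ attempts on average, the accepted register has $m=m_0$ with
probability at least $1-\delta$. In that sector it is the symmetric Dicke state,
as in ideal measurement-based preparation~\cite{stockton}, followed by the phase
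flips of Eq.~(\ref{p}). Coherences between sectors will not matter, since a
successful scattering shifts $m$ by exactly $n$ and step (iii) is diagonal in
$m$.

We need only one property of this mixed state. Regard levels 1 and 3 as a spin
$1/2$, and write the total spin of the register as $J=R/2-K$, so that $K=0$ for
a Dicke state. Put $\Lambda=R+1$ and
\[
u=K(\Lambda-K)=\tfrac R2\left(\tfrac R2+1\right)-J(J+1).
\]
If $F$ atoms are flipped, the state remains symmetric within the flipped and
the unflipped groups. Addition of angular momenta gives $J\ge R/2-F$, and so
$\langle K\rangle\le Rp$. Also
$\mathbf J^2=J_z^2+R/2+\sum_{j\ne l}\sigma_j^+\sigma_l^-$. The last sum has mean
$m_0(R-m_0)$ in the Dicke state, and the flips multiply this by $(1-2p)^2$.
Hence $\langle u\rangle=p(1-p)(R^2-1)$. With $\kappa=Rp$ we obtain
\begin{align}
\langle(K-\kappa)^2\rangle
&=(\Lambda-2\kappa)\langle K\rangle-\langle u\rangle+\kappa^2\nonumber\\
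&\le Rp+p(1-p)\le\Lambda p .\label{var}
\end{align}
Dephasing shortens the collective spin, but its length stays well defined.

We turn to the signal. All register atoms have $f_j=\cos\varphi$ and
$G_{jl}=(1+i\xi)\cos^2\varphi$. The second term of Eq.~(\ref{H}) is then
$-\frac i2(1+i\xi)L^\dagger L$, where $L$ is the column with entries $L_a,L_b$.
On the stable levels $LL^\dagger=\Gamma\cos^2\!\varphi\,\hat h$, with
$\hat h_{\mu\nu}=\sum_j\ket\mu\bra\nu_j$ and the labels $a,b$ identified with
$1,3$. The guided block of Eq.~(\ref{S}) is therefore $r(\hat h)$, where
\begin{align}
r(h)&=1-\frac{2Ph\cos^2\varphi}{1-iD+(1+i\xi)Ph\cos^2\varphi}\nonumber\\
&=e^{-2i\varphi}\left(\frac2{1-i\xi+hy_s}-1\right),\quad y_s=\frac P{1-iD}.
\end{align}
The operator $\hat h$ conserves $J$. On the pair of states $\ket{a;J,m}$ and
$\ket{b;J,m+1}$ it is
\begin{equation}
\begin{pmatrix}R-m&w\\ w&m+1\end{pmatrix},\quad w^2=(R-m-K)(m+1-K),
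\end{equation}
with eigenvalues $h_-=K$ and $h_+=\Lambda-K$. After $\ell$ photons have been
converted, $m=m_0+\ell$ and $4w^2=(\Lambda-2K)^2-4\ell^2$. The next photon is
converted with amplitude $t_\ell=w[r(h_+)-r(h_-)]/(h_+-h_-)$. Define
\begin{gather}
q^2=|y_s|^2=\frac{P^2}{1+D^2},\qquad\rho=\frac{(D+\xi)^2}{1+D^2},\nonumber\\
u_0=\frac{P\Lambda(D\xi-1)-(1+\xi^2)(1+D^2)}{P^2},\label{defs}
\end{gather}
and $d_\pm=1-i\xi+h_\pm y_s$. Then $|t_\ell|=2wq/|d_+d_-|$. Using
$h_++h_-=\Lambda$ and $h_+h_-=u$, we find
$d_+d_-^*=q^2[u-u_0+i(D+\xi)(\Lambda-2K)/P]$. This gives the exact result
\begin{equation}\label{t}
|t_\ell|^2=\frac{(\Lambda-2K)^2-4\ell^2}{\rho\,(\Lambda-2K)^2+q^2(u-u_0)^2}.
\end{equation}
The amplitude for converting all $n$ photons is $t_0\cdots t_{n-1}$, whatever
their arrival times. Their wave function, including any entanglement with other
systems, is thus transferred to $b$ unchanged.

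Equation~(\ref{t}) shows why the operating point matters. On resonance and at
the antinodes ($D=\xi=0$), it gives $|t_0|^2\simeq(1+PK)^{-2}$ for $K\ll R$. A
single phase flip then spoils the detector, however many atoms it contains. We
instead take $\xi>0$ and choose $D$ as the larger root of the quadratic
\begin{equation}\label{tune}
u_0=\kappa(\Lambda-\kappa).
\end{equation}
This removes the last term in the denominator of Eq.~(\ref{t}) at the typical
spin length. In physical terms, the two eigenchannels of $\hat h$ both couple to
the atoms, but they reflect with nearly opposite phases.

To bound the error, put $v=K-\kappa$ and $W=\Lambda-2\kappa$, so that
$\Lambda-2K=W-2v$ and $u-u_0=v(W-v)$. Since $u_0\ge0$ forces $D\xi>1$, we have
$\rho>1$, and Eq.~(\ref{t}) implies
\[
1-|t_\ell|^2\le1-\frac1\rho+\frac{q^2v^2(W-v)^2+4\ell^2}{Z^2},
\]
where $Z^2=(W-2v)^2+q^2v^2(W-v)^2$. Now $K<\Lambda/2$ gives $W-v>W/2$. Applying
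the Cauchy--Schwarz inequality to $W-v=(W-2v)+v$ and to $W=(W-2v)+2v$ yields
\[
\frac{(W-v)^2}{Z^2}\le1+\frac4{q^2W^2},\qquad
\frac{W^2}{Z^2}\le1+\frac{16}{q^2W^2}.
\]
The detector succeeds with probability at least
$(1-\delta)^2\langle\prod_\ell|t_\ell|^2\rangle$. We use
$1-\prod_\ell|t_\ell|^2\le\sum_\ell(1-|t_\ell|^2)$, stopping at the first
vanishing $t_\ell$ if there is one, and average with Eq.~(\ref{var}). The result
is
\begin{align}
\epsilon_n\le{}&2\delta
+n\left[1-\frac1\rho+\left(q^2+\frac4{W^2}\right)\Lambda p\right]\nonumber\\
&+\frac4{W^2}\left(1+\frac{16}{q^2W^2}\right)\sum_{\ell=0}^{n-1}\ell^2 .
\label{upper}
\end{align}
This holds at finite $N$, for every $n$-photon input, whenever Eq.~(\ref{tune})
has a real root.

Now fix any positive $P$, $P_c$ and $\eta_h$, and take $M=N^{2/3}+O(1)$,
$\xi=N^{-1/6}$ and $z^2=4\ln N$. Then $\delta\le N^{-2}$ and
$p=O(N^{-2/3}\ln N)$. Since $u_0\le p\Lambda^2$, Eq.~(\ref{tune}) has the root
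$D=P\Lambda\xi\,[1-O(N^{-1/3}\ln N)]$. In Eq.~(\ref{upper}) we have
$1-1/\rho\le2\xi/D$, the term containing $\Lambda p$ is $O(p/N\xi^2)$, and
$qW\to\infty$. Therefore
\begin{equation}\label{asym}
\epsilon_n\le\frac{2n}{NP}\left[1+O\!\left(\frac{\ln N}{N^{1/3}}\right)\right]
+O\!\left(\frac{1+n^3}{N^2}\right),
\end{equation}
which is the upper bound in Eq.~(\ref{main}).

Could a more elaborate detector manage with fewer atoms? We allow any device in
which the signal modes interact only with $N$ atoms, through Eq.~(\ref{L}) with
arbitrary $|f_j|\le1$, while level 2 decays into free space at rate $\Gamma'$.
The atoms may be entangled, interact with each other and with auxiliary systems,
store the light, and undergo time-dependent control, measurement and feedback.
The pulses may have any duration. We require that the device cannot create
signal photons, so that a free-space decay of level 2 is a failure. By
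purification, we may take the initial state to be pure and the report to be a
final projective measurement on the apparatus.

The only property of the coupling that we use is
\begin{equation}\label{op}
L_a^\dagger L_a+L_b^\dagger L_b\le C\,\Gamma'N_2,\qquad C=(N+1)P .
\end{equation}
The single-atom terms on the left sum to at most $2\Gamma N_2$. The term with
$j\ne l$ is $\Gamma f_jf_l$ times a partial isometry from states with atom $l$
excited to states with atom $j$ excited. The modulus of its expectation is at
most $\Gamma$ times the mean of the two excited populations. These terms add at
most $(N-1)\Gamma\langle N_2\rangle$, which proves Eq.~(\ref{op}).

Let $V(t',t)$ be the joint evolution of signal and apparatus projected on no
free-space decay of level 2, and let $V=V(\infty,-\infty)$. These operators are
contractions. The squared norm of $V(t,-\infty)\psi$ decreases at the rate
$\Gamma'\langle N_2\rangle$, evaluated in that unnormalized vector. The
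input--output relation, projected in the same way, reads
$[a(t),V]=V(\infty,t)L_aV(t,-\infty)$, and likewise for $b$. Integrating
Eq.~(\ref{op}) therefore gives, for any normalized input $\psi$,
\begin{equation}\label{comm}
\sum_{o=a,b}\int\!dt\,\big\|[o(t),V]\psi\big\|^2\le C\left(1-\|V\psi\|^2\right).
\end{equation}

Let $\psi_n$ be the input with $n$ photons in a normalized wave packet $g(t)$
of mode $a$, so that $a(t)\psi_n=\sqrt n\,g(t)\psi_{n-1}$ and $b(t)\psi_n=0$.
Let $Q_n$ project on $n$ photons in modes $a$ and $b$. Define two-component
functions of time,
\[
A=\frac1{\sqrt n}\binom{a(t)}{b(t)}Q_nV\psi_n,\quad
B=\binom{g(t)}0Q_{n-1}V\psi_{n-1},
\]
whose norms include the integral over $t$. Then $\|A\|\le\|V\psi_n\|$ and
$\|B\|^2\ge1-\epsilon_{n-1}$. Applying $Q_{n-1}$ inside the norm in
Eq.~(\ref{comm}) gives $\|A-B\|^2\le C_n(1-\|A\|^2)$, with $C_n=C/n$. It follows
that
\begin{align*}
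&\|(1+C_n)A-B\|^2\\
&\quad=(1+C_n)\left(\|A-B\|^2+C_n\|A\|^2\right)-C_n\|B\|^2\\
&\quad\le C_n(C_n+\epsilon_{n-1})\le(C_n+\epsilon_{n-1}/2)^2 .
\end{align*}
The projector $\Pi$ on the report ``$n$'' commutes with the signal operators,
and satisfies $\|\Pi A\|^2\ge1-\epsilon_n$ and $\|\Pi B\|^2\le\epsilon_{n-1}$.
The triangle inequality now gives
\begin{equation}\label{lower}
\sqrt{1-\epsilon_n}\le
\frac{C+n\left(\sqrt{\epsilon_{n-1}}+\epsilon_{n-1}/2\right)}{C+n}.
\end{equation}
For $n=o(N)$, either $\epsilon_{n-1}\ge2n/NP$, or Eq.~(\ref{lower}) forces
$\epsilon_n\ge(2n/NP)[1-o(1)]$. This completes the proof of Eq.~(\ref{main}).

With no dark counts, Eq.~(\ref{lower}) limits the single-photon efficiency to
$C^2/(1+C)^2$. Equation~(\ref{t}) with $R=N$ and $K=D=\xi=0$ has exactly this
value, so an ideal Dicke-state detector is optimal for one photon at every odd
$N$. The same function of cooperativity is known for storage and retrieval in a
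cavity memory~\cite{gorshkov}. Related limits connect absorption with
distinguishability~\cite{mitchison}, and constrain a single emitter in fixed
passive optics~\cite{nadarloo}. Equation~(\ref{lower}) covers many photons and
entangled, actively controlled atoms.

As an example, we take the coupling assumed in Ref.~\cite{munro}, where the
refractive index is $\eta=2.4$ and the mode area is $(\lambda/3\eta)^2$. Writing
the squared vacuum Rabi frequency used there as
$\Gamma_\rightarrow\Delta\omega/2\pi$, for bandwidth $\Delta\omega$, identifies
the emission rate into one direction as
$\Gamma_\rightarrow=(27\eta/8\pi)\Gamma'\approx2.58\,\Gamma'$. The mirror
multiplies this by four at an antinode. We therefore take $P_c=10$, and $P=5$
because level 2 shares its strength between two transitions. We choose $R=85$,
$M=15$, $\xi=1/2$ and $\eta_h=0.8$, and set the probe strength so that $p=1/60$.
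Equation~(\ref{p}) gives $z\ge4$, so $2\delta<1.3\times10^{-4}$, and step (i)
takes about 12 attempts. Equation~(\ref{tune}) gives $D\approx154.2$. Then
$1-1/\rho<0.00642$, $q^2<0.00106$, $4/W^2<0.00058$ and $\Lambda p=43/30$, and
Eq.~(\ref{upper}) yields
\begin{equation}
\epsilon_0<0.013\%,\qquad\epsilon_1<0.9\%,\qquad\epsilon_2<2\%
\end{equation}
with 100 atoms in all. These figures include both miscounting and absorption.
For comparison, Eq.~(\ref{lower}) shows that at $P=5$ no detector in our class
reaches $\epsilon_0,\epsilon_1\le1\%$ with fewer than 35 atoms.

The design tolerates several departures from this example. Homodyne efficiency
enters only through $\eta_hM$, so a poorer detector is compensated by a larger
reflector. Independent spin dephasing before the signal arrives merely increases
$p$. For any fixed $p<1/2$, Eq.~(\ref{tune}) is solvable at large $R$ provided
$\sin^2\varphi>4p(1-p)$. Then $D$, $W$ and $1/q$ are all of order $R$, and
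Eq.~(\ref{upper}) gives $\epsilon_n\le2\delta+O(n/R)$ for $n=O(\sqrt R)$. For a
single photon, Eq.~(\ref{t}) is also exact frequency by frequency at finite pulse
length. Take the 5~MHz bandwidth and $\Gamma'=(25~\text{ns})^{-1}$ of
Ref.~\cite{munro}. Across this band $D$ moves from its central value by less than
0.8, and the value of $\kappa$ satisfying Eq.~(\ref{tune}) by less than 0.07.
Replacing $\Lambda p$ by $(\sqrt{\Lambda p}+0.07)^2$ in Eq.~(\ref{upper}) shows
that the photon is still counted and survives with probability above 99\%.

In summary, the least error for non-destructive counting of $n$ photons with $N$
waveguide-coupled atoms is $2n/NP$ to leading order, and it can be reached at
any Purcell factor from a product state with coherent light and homodyne
detection. These are results about a model, and a device would face further
constraints. We have assumed identical, accurately placed atoms, a lossless
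guide, and probe pulses slow enough not to saturate the reflector. We have also
assumed stable ground-state populations and a closed probe transition. In our
example the register scatters about three photons per probe pulse, so leakage
should be kept near or below $10^{-4}$ per scattering; a fixed leakage would set
an error floor at large $N$. The lower bound does not cover schemes that
interfere the signal with ancillary photons~\cite{kok}, or arrays dense enough to
suppress free-space emission collectively~\cite{asenjo}. Whether
Eq.~(\ref{main}) extends to all $n=o(N)$ remains open.

\end{document}
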